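\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,tikz-cd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\IGr}{\operatorname{IGr}}
\newcommand{\IFl}{\operatorname{IFl}}
\newcommand{\Ext}{\operatorname{Ext}^{\bullet}}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
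\newcommand{\be}{\boldsymbol\varepsilon}

\title{On Derived Categories of Symplectic Grassmannian Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq 2$ and every $n\geq(4k)^{2k}$, we prove the DK flip conjecture of Bondal--Orlov and Kawamata for all simple flips that replace a bundle of symplectic Grassmannians $\IGr(k,2n)$ by a bundle of $\IGr(k-1,2n)$. For $k=2$ we prove it for all $n\geq3$. The embedding is the pull-push functor through the common blow-up, corrected by a mutation that is built from Hecke functors between symplectic Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}

The DK flip conjecture of Bondal--Orlov \cite{BO02} and Kawamata \cite{Kaw02} predicts a fully faithful functor $D(Y_-)\hookrightarrow D(Y_+)$ for every flip $Y_+\dashrightarrow Y_-$ of smooth projective varieties. It is known for standard flips \cite{BO95} and in toric and toroidal situations \cite{Kaw05}. Its extension to arbitrary $K$-inequalities is false \cite{ZZ}.

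A flip is \emph{simple} if it is resolved by one smooth blow-up on each side. Following Kanemitsu's work on flops \cite{Kan}, Leung and Xie \cite{LX23} classified the simple flips of homogeneous type by marked Dynkin diagrams and conjectured the embedding for their local models. They proved it for $(A_n,\alpha_2,\alpha_1)$ in \cite{LX19}, and Rampazzo \cite{Ram} extended this to families. The main theorem of \cite{LX23} on derived categories is the case of the $9$-fold flip $(C_3,\alpha_2,\alpha_3)$. That paper also remarks that the method of \cite{LX19} adapts to $(C_n,\alpha_2,\alpha_1)$, and it announces the flips of type $B_3$. In the cases proved in these three papers the flipping locus has codimension two, and the proofs mutate explicit exceptional collections.

Here we treat flips of type $C$ in every codimension. Let $V$ be a symplectic vector bundle of rank $2n$ on a smooth projective variety. A simple flip of type $(C_n,\alpha_k,\alpha_{k-1})$ replaces $\IGr(k,V)\subset Y_+$, which has codimension $k$, by $\IGr(k-1,V)\subset Y_-$ (Definition \ref{def}). These flips exist when $3k<2n+2$.

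\begin{theorem}\label{main}
Let $Y_+\dashrightarrow Y_-$ be a simple flip of type $(C_n,\alpha_k,\alpha_{k-1})$. Assume that $k=2$ and $n\geq 3$, or that $k\geq3$ and $n\geq(4k)^{2k}$. Then there is a fully faithful functor
\[
\Phi\colon D(Y_-)\hookrightarrow D(Y_+)
\]
that restricts to the identity outside the exceptional loci.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The ambient varieties and the base are arbitrary. In particular, the theorem covers the local models
\[
\PP_{\IGr(k,2n)}\big(U^\vee(-2h)\oplus\cO\big)\dashrightarrow\PP_{\IGr(k-1,2n)}\big((U^\perp/U)(-2h)\oplus\cO\big),
\]
where $U$ is the tautological bundle and $\cO(h)=\det U^\vee$. So for each $k$, the conjecture of \cite[\S2.5]{LX23} holds for $(C_n,\alpha_k,\alpha_{k-1})$ with at most finitely many exceptions $n$.
\item We do not prove the whole conjecture. Our method says nothing for $k\geq3$ and $n$ below the bound, which we have not tried to optimize. Nor does it treat type $B$, or the flips in the opposite direction ($3k>2n+2$), the first of which is the $9$-fold of \cite{LX23}.
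\end{enumerate}
\end{remark}

The proof has four parts. First, to a filtration of $D(\IGr(k-1,V))$ by admissible subcategories we attach a mutation on the common blow-up. Proposition \ref{criterion} gives $\Ext$-vanishing conditions under which the mutated pull-push functor is fully faithful. The mutation for $C_3$ in \cite{LX23} is the case of a filtration with two pieces; our filtrations are much longer.

Second, we view Schur functors of the tautological bundle as configurations of $k-1$ points in $\ZZ$. The obstruction to full faithfulness then essentially deletes one point and inserts another at a prescribed position (Proposition \ref{obstruction}). The functors that insert and delete points are symplectic versions of the Hecke functors studied for ordinary Grassmannians by Hsu \cite{Hsu} and Jiang--Zong \cite{JZ}. We compare their composites on a common blow-up, as in \cite{Neg} and \cite{JZ}.

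Third, we show that for large $n$ any family of conditions of the form ``the configuration contains these points'' defines an admissible subcategory (Proposition \ref{admissible}). This replaces the use of an exceptional collection.

Fourth, we choose the filtration so that each graded piece has no points in an interval of insertion positions. Insertions outside that interval land in the next step of the filtration.

Section 2 describes the flips and proves the criterion. Section 3 contains the computations with Hecke functors, and Section 4 proves Theorem \ref{main}.

\subsection*{Conventions}
We work over $\mathbb C$. We write $D(S)=D^bCoh(S)$, and $\PP(F)$ is the bundle of lines in $F$. All functors are derived, and evident pullbacks are omitted. For admissible subcategories and mutations see \cite{BK}. The left orthogonal of $\cJ$ is ${}^\perp\cJ=\{G:\Ext(G,\cJ)=0\}$. On a variety over the base $B$, the subcategory \emph{generated} by a family, written $\langle\cdots\rangle$, is the smallest thick subcategory that contains it and is closed under tensoring with $D(B)$. The sign $\simeq$ denotes isomorphism up to a shift and a line bundle from $B$. Such twists are ignored wherever they do not matter.

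\section{Generalized Grassmannian Flips of Type $C$}

\subsection{Structure of the flips}
Let $B$ be a smooth connected projective variety. Let $V$ be a vector bundle of rank $2n$ on $B$ with a nondegenerate alternating form that takes values in a line bundle. Put
\[
Z_j=\IGr(j,V),\qquad E_j=\IFl(j-1,j;V),\qquad Z_0=B.
\]
The tautological bundle on $Z_j$ is $U_j$, or simply $U$, and $\cO(h)=\det U^\vee$. Fix $k\geq2$, and set
\[
q=k-1,\qquad r=2n-2q.
\]

\begin{definition}\label{def}
A simple flip $Y_+\dashrightarrow Y_-$ of smooth projective varieties has \emph{type} $(C_n,\alpha_k,\alpha_{k-1})$ if there is a diagram
\[
\begin{tikzcd}
Z_k\arrow[d,hook] & E=E_k\arrow[l,"p_+"']\arrow[r,"p_-"]\arrow[d,hook,"\iota"] & Z_q\arrow[d,hook]\\
Y_+ & X\arrow[l,"\pi_+"']\arrow[r,"\pi_-"] & Y_-
\end{tikzcd}
\]
in which $p_\pm$ are the projections and $\pi_\pm$ are the blow-ups of $Z_k$ and $Z_q$, with common exceptional divisor $E$.
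\end{definition}

The fibres of $p_+$ and $p_-$ are $\PP^{q}$ and $\PP^{r-1}$. Write $\cO(1)=\cO_X(-E)$. This bundle has degree one on both kinds of fibre, so
\[
\cO_E(1)\simeq\det U_q^{\vee}\otimes\det U_k^{\vee},\qquad N^\vee:=p_{-*}\cO_E(1)\simeq(U^\perp/U)^\vee(2h).
\]

\begin{remark}
Nothing is gained by allowing $E\to B$ to be associated with a $PSp_{2n}$-torsor. If $\beta$ is the Brauer class of the torsor, then $\det U_q\otimes\det U_k$ is a line bundle twisted by $(2k-1)\beta=\beta$. It differs from $\cO_E(E)$ by a twisted line bundle from $B$, so $\beta=0$.
\end{remark}

Orlov's formula \cite{Orl} gives semiorthogonal decompositions
\begin{align}
D(X)&=\langle\pi_-^*D(Y_-),\ \iota_*D(Z_q),\dots,\iota_*D(Z_q)(r-2)\rangle,\label{sod-}\\
D(X)&=\langle\iota_*D(Z_k)(-q),\dots,\iota_*D(Z_k)(-1),\ \pi_+^*D(Y_+)\rangle,\label{sod+}\\
D(E)&=\langle D(Z_k)(-q),\dots,D(Z_k)(-1),\ D(Z_k)\rangle.\label{sodE}
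\end{align}
For $G\in D(E)$ and $0\leq m\leq q$, let $\tau_mG$ be the component of $G$ in $\langle D(Z_k)(-q),\dots,D(Z_k)(-m-1)\rangle$ with respect to \eqref{sodE}. Thus $\tau_0G$ is the cone of $p_+^*p_{+*}G\to G$, and $\tau_q=0$. We will also use the distinguished triangle
\begin{equation}\label{attach}
G(1)[1]\longrightarrow\iota^*\iota_*G\longrightarrow G.
\end{equation}

\subsection{A criterion for the DK conjecture}

\begin{proposition}\label{criterion}
Let $D(Z_q)=\cJ_0\supset\cJ_1\supset\dots\supset\cJ_{A+1}=0$ be admissible subcategories, with $A<r$. Put $\cC_a=\cJ_a\cap{}^\perp\cJ_{a+1}$. Assume that
\begin{enumerate}
\item[(a)] $\cJ_{a+1}\otimes N^\vee\subset\cJ_a$ for all $a$;
\item[(b)] $\Ext_E\big(\tau_m(C(a))(m+1),\,C'(a')\big)=0$ for all $0\leq a,a'\leq A$, $C\in\cC_a$, $C'\in\cC_{a'}$ and $0\leq m<q$.
\end{enumerate}
Let $\cP=\langle\iota_*\cJ_1,\iota_*\cJ_2(1),\dots,\iota_*\cJ_A(A-1)\rangle$, and let $\mathbb R_\cP$ be the right mutation through $\cP$. Then
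\[
\Phi=\pi_{+*}\circ\mathbb R_\cP\circ\pi_-^*
\]
is fully faithful, and it restricts to the identity outside the exceptional loci.
\end{proposition}

\begin{proof}
By \eqref{sod-}, $\cP$ is admissible and $\pi_-^*D(Y_-)\subset\cP^\perp$. Hence $\mathbb R_\cP\pi_-^*$ is fully faithful. The last assertion holds because $\cP$ is supported on $E$. It remains to prove that $\pi_{+*}$ is fully faithful on the image of $\mathbb R_\cP\pi_-^*$. Let $F$ and $F'$ be in this image.

We first restrict $F$ to $E$. Let $\cC$ be the triangulated hull of the $\cC_a(a)$, and $\cJ$ that of the $\cJ_{b+1}(b)$, for $0\leq a,b\leq A$. Then $\Ext(\cC,\cJ)=0$. Indeed, for $b<a$ we have $p_{-*}\cO(b-a)=0$. For $b\geq a$, assumption (a) gives
\[
p_{-*}\big(\cJ_{b+1}(b-a)\big)=\cJ_{b+1}\otimes S^{b-a}N^\vee\subset\cJ_{a+1}.
\]
There is a triangle $F\to\pi_-^*G\to P$ with $P\in\cP$. By \eqref{attach}, $\iota^*F$ lies in the triangulated hull of the $\cJ_a(a)$, which is $\langle\cJ,\cC\rangle$. Since $F\in{}^\perp\cP$, adjunction gives $\iota^*F\in{}^\perp\cJ$. Therefore $\iota^*F\in\cC$, and likewise $\iota^*F'\in\cC$.

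Next we compute the cone of $\pi_+^*\pi_{+*}F\to F$. Put $F_0=F$, and define $F_{m+1}$ by the triangle
\[
F_{m+1}\longrightarrow F_m\longrightarrow\iota_*\tau_0\iota^*F_m.
\]
By \eqref{attach} and the octahedral axiom, $\iota^*F_{m+1}$ is an extension of $p_+^*p_{+*}\iota^*F_m$ by $(\tau_0\iota^*F_m)(1)$. We also have $\tau_0\big(\tau_m(G)(m+1)\big)=\tau_{m+1}(G)(m+1)$ for $m<q$. By induction,
\[
\tau_0\iota^*F_m=\tau_m(\iota^*F)(m).
\]
In particular $\iota^*F_q\in D(Z_k)$, so $F_q\in\pi_+^*D(Y_+)$ by \eqref{sod+}. Since $\pi_{+*}\iota_*\tau_0=0$, it follows that $F_q=\pi_+^*\pi_{+*}F$. The cone is therefore an iterated extension of the objects $\iota_*\big(\tau_m(\iota^*F)(m)\big)$ with $0\leq m<q$. Finally,
\[
\Ext_X\big(\iota_*(\tau_m(\iota^*F)(m)),F'\big)=\Ext_E\big(\tau_m(\iota^*F)(m+1),\iota^*F'\big)[-1],
\]
and this vanishes by (b). Hence $\Ext(F,F')=\Ext(\pi_{+*}F,\pi_{+*}F')$.
\end{proof}

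\section{Computation of Hecke Functors}

\subsection{Inserting and deleting points}
Let $u\colon E_j\to Z_j$ and $v\colon E_j\to Z_{j-1}$ be the projections, and let $\kappa=U_j/U_{j-1}$. The relative canonical bundle of $u$ is $\det U_{j-1}\otimes\kappa^{1-j}$. For $x\in\ZZ$, define a functor $\sff_x\colon D(Z_{j-1})\to D(Z_j)$ and its right adjoint $\se_x$ by
\[
\sff_x(G)=u_*\big(v^*G\otimes\det U_{j-1}\otimes\kappa^{-x}\big),\qquad
\se_x(G)=v_*\big(u^*G\otimes\kappa^{x-j+1}\big)[j-1].
\]
The left adjoint of $\sff_x$ is denoted by $\sff_x^L$.

Bold letters denote finite multisets of integers, and unions are taken with multiplicity. We write $\bx\pm\be$ for any multiset obtained from $\bx$ by adding $\pm1$ to some of its elements, and $|\be|$ for the number of elements changed.

For a set $\by=\{y_1<\dots<y_j\}$, consider the Schur functor
\[
\Sigma_\by=\Sigma^{(y_j-j+1,\,\dots,\,y_2-1,\,y_1)}U^\vee\quad\text{on }Z_j,
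\]
and put $\sff_\by=\sff_{y_1}\cdots\sff_{y_j}$ and $\se_\by=\se_{y_j}\cdots\se_{y_1}$. Put $\Sigma_\by=0$ if $\by$ has a repeated element. The \emph{block} of $\bx$ on $Z_j$ is
\[
\cS(\bx)=\langle\Sigma_\by:\ |\by|=j,\ \by\supset\bx\rangle\subset D(Z_j).
\]
It is zero if $\bx$ has a repeated element or if $|\bx|>j$, and $\cS(\emptyset)=D(Z_j)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\sff_x\Sigma_\by\simeq\Sigma_{\by\cup x}$, and hence $\sff_x\cS(\bx)\subset\cS(\bx\cup x)$.
\item For a set $\bx$, the block $\cS(\bx)$ is generated by the image of $\sff_\bx$. It is also generated by the $\Sigma_{\bx\cup\bz}$ such that all elements of $\bz$ exceed any given bound.
\item $\cS(\bx)(h)=\cS(\bx+1)$ and $\cS(\bx)^\vee=\cS(j-1-\bx)$.
\item $\cS(\bx)\otimes\wedge^mU^\vee\subset\langle\cS(\bx+\be):|\be|\leq m\rangle$ and $\cS(\bx)\otimes\wedge^mU\subset\langle\cS(\bx-\be):|\be|\leq m\rangle$.
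\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Bott's theorem for $u$; see \cite[Ch.~4]{Wey}. Part (2) follows from (1), since the bundles $\cO(dh)=\Sigma_{\{d,\dots,d+i-1\}}$ with $d\gg0$ generate $D(Z_i)$. Part (3) is immediate, and (4) is Pieri's rule.
\end{proof}

\begin{lemma}\label{delete}
Let $\bx$ be a set, and consider $\cS(\bx)\subset D(Z_j)$.
\begin{enumerate}
\item Suppose that $z-x\leq2n-j$ for all $x\in\bx$. Then $\se_z\cS(\bx)$ lies in the subcategory generated by the blocks
\[
\cS(\bx-\be),\qquad\text{and}\qquad\cS\big((\bx\setminus x)-\be\big)\ \text{ with }x\in\bx,\ x\geq z,\ |\be|\leq x-z.
\]
\item Suppose that $x-z\leq2n-j$ for all $x\in\bx$. Then $\sff_z^L\cS(\bx)$ lies in the subcategory generated by the blocks
\[
\cS(\bx+\be),\qquad\text{and}\qquad\cS\big((\bx\setminus x)+\be\big)\ \text{ with }x\in\bx,\ x\leq z,\ |\be|\leq z-x.
\]
\end{enumerate}
\end{lemma}

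\begin{proof}
In this proof $U=U_{j-1}$. Let $\by=\{y_1<\dots<y_j\}$ satisfy $z-y_1\leq2n-j$. We claim that $\se_z\Sigma_\by$ is an iterated extension of shifts of the bundles
\begin{equation}\label{kostant}
\Sigma_{\by\setminus y_i}\otimes S^{y_i-z}(U^\perp)^\vee,\qquad y_i\geq z.
\end{equation}

Let $T\to Z_{j-1}$ be the total space of $U^\perp$, and let $T^\circ$ be the complement of the subbundle $U$. Let $\Gamma=U\rtimes\mathbb G_m$ be the group scheme of automorphisms of $U\oplus\cO$ that are the identity on $U$. The map $t\mapsto U+\mathbb Ct$ makes $T^\circ\to E_j$ a $\Gamma$-torsor. The bundles $U_j$ and $\kappa$ are associated with the representation $U\oplus\cO$ and with its quotient by $U$. So $\Sigma_\by\otimes\kappa^{z-j+1}$ is associated with a representation $R$. Up to a shift, $\se_z\Sigma_\by$ is the $\Gamma$-cohomology of the direct image of $R\otimes\cO_{T^\circ}$ on $Z_{j-1}$.

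Here $T^\circ$ may be replaced by $T$. Indeed, $R$ has a filtration whose factors are bundles on $Z_{j-1}$ tensored with characters $\kappa^{-w}$, where
\[
w\geq y_1+j-1-z>-\operatorname{rank}(U^\perp/U).
\]
The varieties $T$ and $T^\circ$ are $U$-torsors over the total space of $U^\perp/U$ and over the complement of its zero section. For such a character, both therefore give $S^w(U^\perp/U)^\vee$, which is zero for $w<0$.

Now filter $\cO_T=S^\bullet(U^\perp)^\vee$ by degree. Translations by $U$ act trivially on the graded pieces. By Kostant's theorem \cite{Kos}, the cohomology of the abelian Lie algebra $U\subset\mathfrak{gl}(U\oplus\cO)$ with coefficients in $\Sigma_\by$ is $\Sigma_{\by\setminus y_i}\otimes\kappa^{j-1-y_i}$ in degree $j-i$, for $1\leq i\leq j$. Taking $\mathbb G_m$-invariants gives \eqref{kostant}.

Since $(U^\perp)^\vee\simeq V/U$, the bundle $S^d(U^\perp)^\vee$ has a resolution with terms $\wedge^iU\otimes S^{d-i}V$, where $0\leq i\leq d$. Part (1) now follows from Lemma \ref{basic}(2) and (4).

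Grothendieck duality for $u$ gives $\sff_z(G)^\vee\simeq\sff_{j-1-z}(G^\vee(h))$. Hence $\sff_z^LG\simeq\big(\se_{j-1-z}(G^\vee)\big)^\vee(h)$, and (2) follows from (1) and Lemma \ref{basic}(3).
\end{proof}

\subsection{The Hecke correspondence}
For $1\leq j<n$, let $\widetilde H$ be the variety of isotropic subspaces $W\subset U',U''\subset U_{j+1}$ of dimensions $j-1,j,j,j+1$. Let $\Delta\subset\widetilde H$ be the divisor $U'=U''$. Put
\[
\kappa'=U'/W,\quad\kappa''=U''/W,\quad\ell'=U_{j+1}/U',\quad\ell''=U_{j+1}/U''.
\]
The natural maps $\kappa''\to\ell'$ and $\kappa'\to\ell''$ vanish along $\Delta$, so
\begin{equation}\label{ell}
\ell'=\kappa''(\Delta),\qquad\ell''=\kappa'(\Delta).
\end{equation}
Forgetting $W$ gives the blow-up $\sigma\colon\widetilde H\to E_{j+1}\times_{Z_{j+1}}E_{j+1}$ of the diagonal, which has codimension $j$. Hence
\begin{equation}\label{sigma}
\sigma_*\cO(i\Delta)=\cO\qquad(0\leq i<j).
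\end{equation}

\begin{lemma}\label{hecke}
Let $\cM\in D(Z_{j-1})$ and $s,t,e\in\ZZ$, with $e<2n-2j$. Define $\Theta\colon D(Z_j)\to D(Z_j)$ by pulling back to $\widetilde H$ along $U''$, tensoring with
\begin{equation}\label{kernel}
\cM\otimes\det W\otimes(\kappa')^{-s}\otimes(\kappa'')^{t-j+1}\otimes\cO(e\Delta),
\end{equation}
and pushing forward along $U'$. Then there is a triangle of Fourier--Mukai functors $\Theta\to\Theta_1\to\Theta_2$, where
\begin{enumerate}
\item $\Theta_1$ is an extension of shifts of the functors $\sff_{s-\nu}\big(\cM\otimes\se_{t+\nu}(-)\big)$ for $\nu=0,1$;
\item $\Theta_2$ is an iterated extension of the functors of tensoring with
\[
S^i(U^\perp/U)^\vee\otimes\sff_{s-t+j-1-i}(\cM),\qquad0\leq i<-e.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\subset E_j\times_{Z_{j-1}}E_j$ be the divisor on which $\kappa'$ and $\kappa''$ are orthogonal. Over the first factor it is the projective bundle $\PP(U'^\perp/W)$. Forgetting $U_{j+1}$ gives the blow-up $\widetilde H\to H$ of the diagonal $E_j$. The diagonal has codimension $2n-2j$ and conormal bundle $(U^\perp/U)^\vee\otimes\kappa$. Let $I$ be its ideal. The direct image of $\cO(e\Delta)$ is $\cO_H$ if $e\geq0$, and it is $I^{-e}$ if $e<0$.

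Let $\Theta_1$ be the functor obtained by replacing this direct image by $\cO_H$. The resolution $\kappa'\otimes\kappa''\to\cO$ of $\cO_H$ and base change give (1). The filtration of $\cO_H/I^{-e}$ by the sheaves $I^i/I^{i+1}$ gives (2).
\end{proof}

\begin{lemma}\label{unit}
On $D(Z_j)$ with $j<n$, the cone of the unit $\mathrm{id}\to\se_x\sff_x$ takes values in $\langle\cS(x-1),\cS(x)\rangle$.
\end{lemma}

\begin{proof}
For $j=0$ the unit is an isomorphism, so let $j\geq1$. The functor $\se_x\sff_x$ has the kernel $\det U''\otimes(\ell'')^{-x}\otimes(\ell')^{x-j}[j]$ on $E_{j+1}\times_{Z_{j+1}}E_{j+1}$. By \eqref{sigma}, we may pull it back to $\widetilde H$ and twist by $(j-1)\Delta$. By \eqref{ell}, we get $\se_x\sff_x=\Theta[j]$ with $\cM=\cO$, $s=t=x$ and $e=-1$. Since $\sff_{j-1}(\cO)=\cO[1-j]$, Lemma \ref{hecke} gives a triangle of kernels
\[
\mathrm{id}\xrightarrow{\ \eta\ }\se_x\sff_x\longrightarrow\Theta_1[j],
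\]
and $\Theta_1$ takes values in $\langle\cS(x-1),\cS(x)\rangle$.

By adjunction, morphisms of kernels $\mathrm{id}\to\se_x\sff_x$ correspond to endomorphisms of the kernel of $\sff_x$. These form the space $H^0(E_{j+1},\cO)=\mathbb C$, so $\eta$ is a scalar multiple of the unit. If $\eta\neq0$, we are done. If $\eta=0$, every object $G$ is a summand of a shift of $\Theta_1(G)$. Then $\langle\cS(x-1),\cS(x)\rangle=D(Z_j)$, and there is nothing to prove.
\end{proof}

We can now compute the groups in condition (b) of Proposition \ref{criterion}.

\begin{proposition}\label{obstruction}
Let $C,C'\in D(Z_q)$, $a,a'\in\ZZ$ and $0\leq m<q$. Put
\[
d=a'-a,\qquad\delta=d-m-1,
\]
and assume that $m-\delta<r$. Then $\Ext_E\big(\tau_m(C(a))(m+1),C'(a')\big)$ is an iterated extension of shifts of complexes $\Ext_{Z_q}(C,G)$, where each $G$ is of one of the following two kinds, up to $\simeq$.
\begin{enumerate}
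\item[(i)] $G=\sff_s\big(\wedge^mU^\vee(2\delta h)\otimes\se_tC'\big)$, where $\nu\in\{0,1\}$ and
\[
s=d-a-2m-2-\nu,\qquad t=2m+1-a-2d+\nu.
\]
\item[(ii)] $G=C'\otimes S^i(U^\perp/U)^\vee\otimes\Sigma^{(c,1^m)}U^\vee(2\delta h)$, where $i\geq0$, $c\geq1$ and $i+c+m=\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use $\widetilde H$ with $j=q$. The diagonal of $E\times_{Z_k}E$ is resolved by the Koszul complex of $\mathcal E=U'\otimes(\ell'')^{-1}\to\cO$. The functor from the factor $U'$ to the factor $U''$ with kernel $\wedge^i\mathcal E$ takes values in $D(Z_k)(-i)$. So the kernel of $\tau_m$ is the truncation $[\wedge^q\mathcal E\to\dots\to\wedge^{m+1}\mathcal E]$.

On $\widetilde H$ there is an exact sequence $0\to W\otimes(\ell'')^{-1}\to\mathcal E\to\cO(-\Delta)\to0$. Its exterior powers splice to a resolution
\[
0\to\wedge^q\mathcal E\big((q-m-1)\Delta\big)\to\dots\to\wedge^{m+1}\mathcal E\to\wedge^mW\otimes(\ell'')^{-m}(-\Delta)\to0.
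\]
By \eqref{sigma}, the kernel of $\tau_m$ is a shift of $\sigma_*\big(\wedge^mW\otimes(\ell'')^{-m}(-\Delta)\big)$.

The two pullbacks of $\cO_E(1)$ to $\widetilde H$ are
\[
\mathcal L'=(\det U')^{-2}\otimes(\ell')^{-1},\qquad\mathcal L''=(\det U'')^{-2}\otimes(\ell'')^{-1}.
\]
Over the second copy of $E$, the variety $\widetilde H$ is a tower of two projective bundles: first choose $W\subset U''$, and then $U'$. Its relative canonical bundle is therefore
\[
\omega=\det W\otimes(\kappa'')^{1-q}\otimes\kappa'\otimes(\ell')^{-1}.
\]
By Grothendieck duality, the complex in the statement is a shift of $\Ext(C,\Theta C')$, where $\Theta$ is defined by the bundle
\[
\wedge^mW^\vee\otimes(\ell'')^m(\Delta)\otimes(\mathcal L')^{-a}\otimes(\mathcal L'')^{a'-m-1}\otimes\omega.
\]
By \eqref{ell}, this bundle has the form \eqref{kernel} with
\[
\cM=\wedge^mU^\vee(2\delta h),\quad s=d-a-2m-2,\quad t=2m+1-a-2d,\quad e=m-\delta.
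\]
Part (1) of Lemma \ref{hecke} gives the objects (i). In part (2) we have $s-t=3\delta-m$ and $c:=\delta-m-i\geq1$. Lemma \ref{basic}(1) gives
\[
\sff_{s-t+q-1-i}(\cM)\simeq\Sigma^{(c,1^m)}U^\vee(2\delta h),
\]
so we obtain the objects (ii).
\end{proof}

\subsection{Admissibility of blocks}

\begin{proposition}\label{admissible}
Let $L\geq q$ and $n\geq2(3q)^qL$. For any family $\Lambda$ of nonempty subsets of $[-L,L]\cap\ZZ$, the subcategory $\langle\cS(\bx):\bx\in\Lambda\rangle\subset D(Z_q)$ is admissible.
\end{proposition}

\begin{proof}
Put $L_0=L$ and $L_J=(2J+1)L_{J-1}$ for $1\leq J\leq q$. Call a multiset $\bw$ of size $J\in[1,q]$ \emph{good} if
\begin{equation}\label{good}
\sum_{w\in\bw}|w+L_{J-1}|\leq2JL_{J-1}.
\end{equation}
Such a multiset is good if it lies in $[-L_{J-1}-q,L_{J-1}]$. Conversely, a good multiset of size $J$ lies in $[-L_J,L_J]$. All integers that occur below lie in $[-L_q-q,L_q]$, and $n\geq2L_q$, so Lemma \ref{delete} always applies.

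For a multiset $\bw$ of size at most $q$, let $\Lambda_\bw$ be the finite family of nonempty sets $\by$ such that $\bw\cup\by$ is good. Put
\[
\cT_\bw=\langle\cS(\by):\by\in\Lambda_\bw\rangle\subset D(Z_{q-|\bw|}).
\]
We prove, by descending induction on $|\bw|$, that the blocks of any subfamily of $\Lambda_\bw$ generate an admissible subcategory of $D(Z_{q-|\bw|})$. The case $\bw=\emptyset$ implies the proposition. For $|\bw|=q$ the family is empty.

Fix $\bw$ with $|\bw|<q$. For $\by\in\Lambda_\bw$, the subcategory $\cT_{\bw\cup\by}$ is admissible by induction. Put
\[
\cG_\by=\sff_\by\big({}^\perp\cT_{\bw\cup\by}\big)\subset\cS(\by),\qquad J=|\bw|+|\by|.
\]

\emph{Each $\cG_\by$ is admissible.} Write $\by=\{y_1<\dots<y_l\}$. By Lemma \ref{unit}, the cone of the unit $\mathrm{id}\to\se_\by\sff_\by$ is an iterated extension of functors with values in the categories generated by
\[
\se_{y_l}\cdots\se_{y_{i+1}}\langle\cS(y_i-1),\cS(y_i)\rangle,\qquad1\leq i\leq l.
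\]
The indices $y_{i+1},\dots,y_l$ exceed $y_i$, so no element is deleted when we apply Lemma \ref{delete}(1). The cone therefore takes values in $\langle\cS(z):y_1-l\leq z\leq y_l\rangle$. This category is zero if $J=q$. If $J<q$, it lies in $\cT_{\bw\cup\by}$, because $\bw\cup\by\cup z\subset[-L_J-q,L_J]$. Hence $\sff_\by$ is fully faithful on ${}^\perp\cT_{\bw\cup\by}$. It has both adjoints, so $\cG_\by$ is admissible.

\emph{The $\cG_\by$ are semiorthogonal.} Order $\Lambda_\bw$ by decreasing size, and sets of equal size by increasing sum, breaking ties arbitrarily. Let $\by'$ precede $\by$, and put $J'=|\bw|+|\by'|\geq J$. To prove that $\Ext(\cG_\by,\cG_{\by'})=0$, it suffices to show that
\[
\se_\by\cS(\by')\subset\cT_{\bw\cup\by}.
\]
Apply Lemma \ref{delete}(1) once for each element of $\by$. Each step deletes at most one element and lowers the others by at most one. Let $\cS(\bz)$ be one of the resulting nonzero blocks.

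Suppose that some step deletes nothing. Then $\bz\neq\emptyset$, and $\bw\cup\by\cup\bz$ has more than $J'$ elements. It has at most $q$ elements because $\cS(\bz)\neq0$, and it lies in $[-L_{J'}-q,L_{J'}]$. So it is good.

Suppose that every step deletes an element. If $J'=J$, then the elements of $\by$ are matched with weakly larger elements of $\by'$. This contradicts the choice of order, so $J'>J$ and $\bz\neq\emptyset$. The step $\se_y$ deletes some $x\geq y$ and lowers the remaining elements by at most $x-y$ in total. Since $y\geq-L_J\geq-L_{J'-1}$, replacing $x$ by $y$ decreases the sum in \eqref{good} for size $J'$ by exactly $x-y$. So that sum never increases. As $\bw\cup\by'$ is good, so is $\bw\cup\by\cup\bz$. In both cases $\bz\in\Lambda_{\bw\cup\by}$, as required.

\emph{The $\cG_\by$ generate each block.} By Lemma \ref{basic}, $\cS(\by)$ is generated by $\cG_\by$ and the blocks $\cS(\by\cup\bz)$ with $\bz\in\Lambda_{\bw\cup\by}$. By descending induction on $|\by|$, it is generated by the $\cG_{\by'}$ with $\by\subset\by'\in\Lambda_\bw$.

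Thus the blocks of any subfamily of $\Lambda_\bw$ generate the same subcategory as a semiorthogonal sequence of admissible subcategories. That subcategory is admissible.
\end{proof}

\section{Proof of Theorem \ref{main}}

We construct filtrations that satisfy Proposition \ref{criterion}. By Proposition \ref{obstruction}, condition (b) holds once $\Ext(C,G)=0$ for all objects $G$ of kinds (i) and (ii) attached to $C\in\cC_a$ and $C'\in\cC_{a'}$. This vanishing is automatic when $G\in\cJ_{a+1}$.

\subsection{The case $k=2$}
Here $Z_1=\PP(V)$ and $\cS(x)=D(B)\otimes\cO(xh)$. Take $A=1$ and $\cJ_1=\langle\cS(-3),\cS(-2)\rangle$. Condition (a) is trivial. We have $m=0$ and $-2\leq\delta\leq0$. So $m-\delta<r$, and there are no objects of kind (ii). We check the objects of kind (i), using that $\cO(-1),\dots,\cO(-4)$ are acyclic on $\PP^{2n-1}$.
\begin{itemize}
\item If $(a,a')=(0,0)$, then $s\in\{-2,-3\}$, so $G\in\cJ_1$.
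\item If $(a,a')=(0,1)$, then either $s=-2$ and $G\in\cJ_1$, or $t=-1$ and $\se_tC'=0$.
\item If $(a,a')=(1,0)$, then $s\in\{-4,-5\}$, and $\Ext(\cJ_1,\cS(s))=0$.
\item If $(a,a')=(1,1)$, then $t\in\{0,1\}$, and $\se_tC'=0$.
\end{itemize}
This proves the theorem for $k=2$ and $n\geq3$.

\subsection{The filtration for large $n$}
Now let $n\geq(4k)^{2k}$. Define
\[
A_0=0,\quad A_{J+1}=2A_J+2q+2,\quad A=A_q,\quad M=A+3q,\quad L=qM(A+1).
\]
Then $A=2^kk-2k$, $M\leq2^{k+1}k$ and $L\leq2^{2k+1}k^3$. Hence
\begin{equation}\label{bound}
8L\leq2(3q)^qL\leq4^{k+1}k^3(4k)^{k-1}\leq n.
\end{equation}

Write $\|\bx\|=\sum_{x\in\bx}|x|$. We say that a multiset $\bx$ of size $J\leq q$ \emph{has level} $b$ if
\begin{equation}\label{level}
0\leq b\leq A_J,\qquad x>-b\ \text{ for all }x\in\bx,\qquad\|\bx\|\leq M\big(J(A+1)-b\big).
\end{equation}
A multiset may have several levels or none. The empty set has level $0$ only. Define
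\[
\cJ_a=\langle\cS(\bx):\ \bx\text{ has a level }b\geq a\rangle\subset D(Z_q).
\]
Then $\cJ_0=D(Z_q)$ and $\cJ_{A+1}=0$. The sets that define $\cJ_a$ for $a\geq1$ are nonempty and lie in $[-L,L]$. So every $\cJ_a$ is admissible by Proposition \ref{admissible}.

By \eqref{bound}, we have $A<r$ and $m-\delta\leq A+2q<r$. Every application of Lemma \ref{delete} below involves integers of absolute value at most $3L$, so its hypotheses hold as well.

\subsection{Verifying the criterion}\mbox{}

\smallskip
\noindent\textbf{Step 1.} \emph{Tensoring with any of the bundles $U(2h)$, $\cO(2h)$, $U^\vee(2h)$, $N^\vee$ maps $\cJ_{a+1}$ into $\cJ_a$.}

Let $\bx$ have level $b\geq1$. By Lemma \ref{basic}, each of the first three bundles sends $\cS(\bx)$ into blocks obtained by raising every element of $\bx$ by $1$, $2$ or $3$. The new elements exceed $-b+1$, and the norm grows by at most $3q\leq M$. So the new multisets have level $b-1$. The bundle $N^\vee$ is the cohomology of the monad $U(2h)\to V(2h)\to U^\vee(2h)$, up to line bundles from $B$. This proves the claim, and in particular condition (a).

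\smallskip
\noindent\textbf{Step 2.} \emph{If $0\leq a\leq A$ and $-2a-2q-1\leq z\leq-a$, then $\Ext(\cC_a,\cS(z))=0$.}

We show that $\sff_z\sff_z^L\cJ_a\subset\cJ_{a+1}$. Let $\bx$ have size $J$ and level $b\geq a$. By Lemma \ref{delete}(2), there are two kinds of block $\cS(\bx')$ to consider.

The first is $\bx'=(\bx+\be)\cup z$. Its block is zero if $J=q$, so let $J<q$. Since $a\leq A_J$, we have $-A_{J+1}<z\leq0$. Moreover,
\[
\|\bx'\|\leq MJ(A+1)+q+A\leq M\big((J+1)(A+1)-A_{J+1}\big).
\]
So $\bx'$ has level $A_{J+1}>a$.

The second is $\bx'=\big((\bx\setminus x)+\be\big)\cup z$, with $x\leq z$ and $|\be|\leq z-x$. Then $-b<x\leq z\leq-a$, so $b>a$. Replacing $x$ by $z$ decreases the norm by $z-x$, and $\be$ increases it by at most that amount. So $\bx'$ has level $b>a$.

Now let $C\in\cC_a$. By what we have just shown,
\[
\Ext(\sff_z^LC,\sff_z^LC)=\Ext(C,\sff_z\sff_z^LC)=0.
\]
Hence $\sff_z^LC=0$. The claim follows, since the image of $\sff_z$ generates $\cS(z)$.

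\smallskip
\noindent\textbf{Step 3.} \emph{For $C'\in\cJ_{a'}$, the objects of kind \textup{(ii)} lie in $\cJ_{a+1}$.}

Such an object is a direct summand of
\[
C'\otimes(N^\vee)^{\otimes i}\otimes\big(U^\vee(2h)\big)^{\otimes(\delta-i)}.
\]
By Step 1, it lies in $\cJ_{a'-\delta}=\cJ_{a+m+1}\subset\cJ_{a+1}$.

\smallskip
\noindent\textbf{Step 4.} \emph{For $C\in\cC_a$ and $C'\in\cJ_{a'}$, every object $G$ of kind \textup{(i)} satisfies $\Ext(C,G)=0$.}

We have $G\in\cS(s)$, where
\[
s=a'-2a-2m-2-\nu\geq-2a-2q-1.
\]
If $s\leq-a$, the claim follows from Step 2.

Assume that $s>-a$. Then $d\geq2m+3$, and we show that $G\in\cJ_{a+1}$. We may assume that $C'\in\cS(\bx)$, where $\bx$ has size $J$ and level $b\geq a'$. By Lemmas \ref{delete}(1) and \ref{basic}, the functor $\wedge^mU^\vee(2\delta h)\otimes\se_t(-)$ deletes at most one element of $\bx$. It raises each of the others by an amount in
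\[
[2\delta-1,\,2\delta+1]\subset[d,\,2d].
\]
If an element was deleted, let $\bx'$ consist of the raised elements together with $s$. Otherwise, let $\bx'$ consist of the raised elements alone. Then $G$ lies in the subcategory generated by the blocks $\cS(\bx')$, and $|\bx'|=J$.

Put $b'=b-d+1$, so that $a+1\leq b'\leq A_J$. The raised elements exceed $-b+d>-b'$, and $s>-a>-b'$. Also $|s|\leq a'\leq A$. Since $d\geq3$,
\[
\|\bx'\|-\|\bx\|\leq2qd+A\leq(3q+A)(d-1)=M(b-b').
\]
So $\bx'$ has level $b'$ by \eqref{level}, and $G\in\cJ_{a+1}$.

\smallskip
Steps 3 and 4, together with Proposition \ref{obstruction}, give condition (b). By Proposition \ref{criterion}, the functor
\[
D(Y_-)\xrightarrow{\ \pi_-^*\ }D(X)\xrightarrow{\ \mathbb R_\cP\ }D(X)\xrightarrow{\ \pi_{+*}\ }D(Y_+)
\]
is fully faithful and restricts to the identity outside the exceptional loci. This proves Theorem \ref{main}. \qed

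\end{document}
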